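# Magnetized and rotating dynamical black holes with analytic event horizons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact black holes that live in an expanding universe, are immersed in a fully backreacting external magnetic field, and have a genuine event horizon. For a suitable dilaton coupling, the Fonarev map accepts magnetically charged seeds and the Harrison transformation survives the Liouville potential. Together they give magnetized black holes for every expansion law with $-1/3<w\le1$. The horizon is at least $C^2$, and it is analytic for the stiff, radiation and dust laws. For the stiff law we also obtain, from five-dimensional minimal supergravity, any number of coaxial black holes with arbitrary spins in a time-dependent external field of arbitrary strength, again with analytic horizons. In all cases the dominant energy condition holds, and the exterior is globally hyperbolic and free of conical singularities.

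## I. Introduction

A realistic black hole spins, is surrounded by magnetic fields, and sits in an expanding universe. Each feature has been modelled exactly, but combining them is difficult. A recurring obstacle is that the scalar field which drives the expansion tends to replace the horizon by a naked singularity.

This is what happens in the solutions of Husain, Martinez and Núñez and of Fonarev [1]. Charged objects behave better. Following the de Sitter solutions of Kastor and Traschen [2], nonrotating black holes in power-law Friedmann–Lemaître–Robertson–Walker (FLRW) universes were found in [3,4] and analysed in [5]. Rotating analogues exist in five dimensions [6]. Four-dimensional rotating solutions were given in [7], where the study of their horizons was left open. Other recent embeddings appear in [8]. None of these contains an external magnetic field.

External fields are usually added by the Harrison transformation [9] or its dilatonic version [10]. Kastor and Traschen [11] obtained in this way Melvin flux tubes in an expanding universe, and proposed adding the black holes of [4] as a further problem. Vaidya metrics, which have no cosmological background, were magnetized in [12].

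The closest result is due to Ben Achour, Cisterna, Díaz and Müller [13], who combined the Fonarev and Harrison maps to place a compact object in a magnetized FLRW universe. As they explain, their solution has no event horizon, and its singularity is covered only temporarily by a trapping horizon. That horizon is of black hole type only when the universe contracts. The solution does not rotate, and the scalar potential must vanish, which allows only the stiff law $w=1$.

In this work we overcome these limitations with two explicit families.

1. For every $-1/3<w\le1$, we find a black hole in an expanding Melvin universe, in a theory with two Maxwell fields. Its event horizon is $C^2$, and it is analytic when $p=4/(1+3w)$ is an integer. For integer $p$, a single Maxwell field supports a pair of black holes with analytic horizons.
2. For $w=1$, we find any number of coaxial black holes with arbitrary spins and separations, in a time-dependent external field of arbitrary strength. All their event horizons are analytic.

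To our knowledge these are the first exact magnetized black holes with regular event horizons in an expanding FLRW universe. The rotating family appears to be new even without the external field. The price, compared with [13], is that the holes are charged and the scalar couples to the gauge fields. The second family also has an axion.

Section II establishes the two generating maps. Sections III and IV construct the two families and prove their horizon properties, and Section V discusses the results. The five-dimensional field equations are verified in the Appendix.

## II. Preliminaries

For $p>0$ and $C>0$, consider

$$
\mathcal L=R-2(\partial\phi)^2-4V-e^{2\alpha\phi}F^2,\qquad V=V_0e^{-2\phi/\alpha}, \tag{1}
$$

with

$$
\alpha=\sqrt{\frac{p}{p+2}},\qquad V_0=\frac{p(p-1)C^2}{4}.
$$

Here $F=dA$ is a vector of one or two Maxwell fields, and quadratic terms are summed over its components. We abbreviate

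$$
n=p+1,\qquad k=\frac{2}{1+\alpha^2}=1+\frac1n .
$$

The field equations are

$$
\begin{aligned}
R_{\mu\nu}&=2\partial_\mu\phi\,\partial_\nu\phi+2Vg_{\mu\nu}+2e^{2\alpha\phi}\left(F_{\mu\lambda}F_\nu{}^\lambda-\tfrac14g_{\mu\nu}F^2\right),\\
\Box\phi&=V'+\tfrac{\alpha}{2}e^{2\alpha\phi}F^2,\qquad d\left(e^{2\alpha\phi}\star F\right)=0 .
\end{aligned} \tag{2}
$$

The scalar sector is the Fonarev theory reviewed in [13], with $p=2\xi_2$. Its FLRW solution $(Ct)^p(-dt^2+d\vec x^{\,2})$ has $w=(4-p)/(3p)$. Thus $p=1,2,4$ give the stiff, radiation and dust laws. For $p\ge1$ we have $V\ge0$, so the dominant energy condition holds.

### A. Charged dynamical solutions with FLRW behaviour

Take a static, purely magnetic solution of (2) with $V$ set to zero, such that

$$
ds^2=-e^{2u}dt^2+\gamma_{ij}dx^idx^j,\qquad \phi=\alpha u . \tag{3}
$$

We claim that

$$
\tilde g=e^{2s}g,\qquad \tilde\phi=\phi+\frac s\alpha,\qquad \tilde F=F,\qquad s=\frac p2\ln(Ct), \tag{4}
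$$

solves (2) with the potential (1).

Indeed, $e^{2\alpha\tilde\phi}=e^{2s}e^{2\alpha\phi}$. The Maxwell term of the Einstein equations is therefore unchanged, and that of the scalar equation is multiplied by $e^{-2s}$. The Maxwell equations still hold because $dt\wedge\star F=0$. With $Q=e^{-2u}(\ddot s+2\dot s^2)$, the conformal transformation rules give

$$
\begin{aligned}
\tilde R_{\mu\nu}-R_{\mu\nu}&=2(\dot s^2-\ddot s)\,\partial_\mu t\,\partial_\nu t+4\dot s\,\partial_{(\mu}t\,\partial_{\nu)}u+Qg_{\mu\nu},\\
e^{2s}\tilde\Box\tilde\phi&=\Box\phi-Q/\alpha .
\end{aligned}
$$

Since $\dot s^2-\ddot s=\dot s^2/\alpha^2$, the first two terms are exactly the change in $2\partial_\mu\phi\,\partial_\nu\phi$. Finally,

$$
Q=\frac{p(p-1)}{2t^2}e^{-2u}=2e^{2s}V(\tilde\phi),
$$

which supplies the potential terms of both equations.

For $F=0$, (4) is the Fonarev map. For $p=1$ it is the Milne reduction from five dimensions used in [11].

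### B. Magnetizing symmetry with a Liouville potential

Consider fields independent of $\varphi$, with arbitrary time dependence, of the form

$$
ds^2=X^{-1}h_{ab}dx^adx^b+X\,d\varphi^2,\qquad A=\frac{\psi\,d\varphi}{\sqrt{1+\alpha^2}} .
$$

This truncation is consistent, since it is fixed by the symmetry $(\varphi,A)\to(-\varphi,-A)$. The reduced Lagrangian is

$$
\mathcal L_3=R_h-\tfrac12(\partial\ln X)^2-2(\partial\phi)^2-\frac{4V}{X}-\frac{k\,e^{2\alpha\phi}}{X}|\partial\psi|^2 .
$$

In terms of $S=Xe^{2\phi/\alpha}$ and $Y=\sqrt X\,e^{-\alpha\phi}$, it becomes

$$
\mathcal L_3=R_h-\frac{k\alpha^2}{4}(\partial\ln S)^2-\frac{4V_0}{S}-k\,\frac{(\partial Y)^2+|\partial\psi|^2}{Y^2}. \tag{5}
$$

The potential depends only on $S$, while $(Y,\psi)$ are upper half-space coordinates on a hyperbolic space. Every isometry of that space therefore maps solutions to solutions, at fixed $h$ and $S$. If it sends $Y$ to $Y/\Lambda$, then

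$$
g_{ab}\to\Lambda^kg_{ab},\qquad g_{\varphi\varphi}\to\Lambda^{-k}g_{\varphi\varphi},\qquad e^{2\phi/\alpha}\to\Lambda^ke^{2\phi/\alpha}. \tag{6}
$$

The Harrison map is the isometry

$$
(Y,\psi)\to\frac{\left(Y,\ \psi+c\,(Y^2+|\psi|^2)\right)}{1+2c\cdot\psi+|c|^2(Y^2+|\psi|^2)}, \tag{7}
$$

where $c$ is a constant vector. For one Maxwell field and $V=0$ this is the map of [10]. Static solutions with Liouville potentials, including Melvin-type ones, were studied in [14].

The coupling that allows charged seeds in (4) is thus the same one for which the Harrison map preserves the potential. The two maps also commute, because (4) leaves $Y$ and $\psi$ unchanged.

## III. Dynamical dilaton–Melvin black holes

Both solutions of this section have the form

$$
\begin{aligned}
ds^2&=(Ct)^p\left\{\Lambda^k\left[-\frac{dt^2}{H^k}+H^k(d\rho^2+dz^2)\right]+\frac{H^k}{\Lambda^k}\rho^2d\varphi^2\right\},\\
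e^{2\phi/\alpha}&=(Ct)^{p+2}\left(\frac{\Lambda}{H}\right)^k,\qquad A=\frac{\psi\,d\varphi}{\sqrt{1+\alpha^2}},
\end{aligned} \tag{8}
$$

with $t>0$ and $\varphi$ of period $2\pi$. We call the poles of $H$ centres, and use polar coordinates $(r,\theta)$ about a centre, so that $\rho=r\sin\theta$. Throughout, $O(r^m)$ means $r^m$ times a function of $(r,\cos\theta)$ that is analytic near $r=0$.

### A. A single black hole

The seed is the extremal dilaton solution [15], charged under the second of two Maxwell fields:

$$
ds^2=-H^{-k}dt^2+H^kd\vec x^{\,2},\quad e^{2\phi/\alpha}=H^{-k},\quad \psi=(0,P\cos\theta),\quad H=1+\frac Pr ,
$$

with $P>0$. It satisfies (3) and has a null singularity at $r=0$. Here $Y=(r+P)\sin\theta$, so

$$
Y^2+|\psi|^2=P^2+r(r+2P)\sin^2\theta .
$$

Choose $b$ with $|b|P<1$ and apply (7) with $c=(b/\sqrt{1-b^2P^2},\,0)$. Then dilate $(Y,\psi)$ by the factor $1+|c|^2P^2$, drop an additive constant in $\psi$, and apply (4). The result is (8) with

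$$
\begin{aligned}
H&=1+\frac Pr,\qquad \Lambda=1+b^2r(r+2P)\sin^2\theta,\\
\psi&=\frac1\Lambda\left(b\sqrt{1-b^2P^2}\;r(r+2P)\sin^2\theta,\ \ P\cos\theta\right).
\end{aligned} \tag{9}
$$

There is no conical singularity, because $\Lambda=1$ on both half-axes. Physically, the hole is neutral under the applied field and feels no force. Several gauge fields were used to balance static magnetized holes in [16].

At large $r$ the metric approaches (8) with $H=1$ and $\Lambda=1+b^2\rho^2$. This is an expanding Melvin universe, found for $p=1$ in [11]. For $b=0$, (9) is the magnetic dual of the $Q_T=0$ member of the Gibbons–Maeda family [4]. The horizon analysis in [4] treats equal, nonzero charges and does not cover that member.

### B. Two black holes with a single Maxwell field

With one Maxwell field, we take as seed the balanced dilatonic dihole of Emparan, Eqs. (24)–(27) of [17], whose dilaton is $-\phi$. It satisfies (3), and it describes two oppositely charged null singularities held apart by a Melvin field.

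For $M,q>0$ define

$$
\begin{gathered}
\ell=\sqrt{M^2+q^2},\qquad x_0=M+\ell,\qquad b=\frac{\ell-q}{2Mx_0},\qquad r_\pm=\sqrt{\rho^2+(z\mp\ell)^2},\\
x=M+\frac{r_++r_-}{2},\qquad \cos\vartheta=\frac{r_--r_+}{2\ell},\\
\Xi=(x-M)^2-\ell^2,\qquad \Gamma=\ell+b(x^2-x_0^2),\qquad \Pi=1-qb\sin^2\vartheta .
\end{gathered}
$$

Applying (4) to the dihole gives (8) with

$$
\begin{gathered}
H=\frac{x^2-q^2\cos^2\vartheta}{r_+r_-},\qquad \Lambda=\frac{\Xi\,\Pi^2+\Gamma^2\sin^2\vartheta}{r_+r_-},\\
\psi=\frac{\left[(x^2-q^2)\Gamma-q\,\Xi\,\Pi\right]\sin^2\vartheta}{r_+r_-\Lambda}.
\end{gathered} \tag{10}
$$

Since $x\ge x_0>q$, both $H$ and $\Lambda$ are positive away from the centres. The identities

$$
r_+r_-=\Xi+\ell^2\sin^2\vartheta,\qquad \rho^2=\Xi\sin^2\vartheta,\qquad x^2-x_0^2=\Xi\,\frac{x+x_0}{x-M+\ell}
$$

show that $\Lambda-1$ equals $\rho^2/(r_+r_-)$ times an analytic function of $(x,\cos\vartheta)$. There are therefore no conical singularities. The potential $\psi$ vanishes on the outer half-axes and equals $2P$ between the centres, where $P=Mx_0/\ell$. Near either centre, $x$ and $\cos\vartheta$ are $O(1)$ and $\sin^2\vartheta=O(r)$.

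Consequently, both (9) and (10) obey

$$
\bar H\equiv rH=P+O(r),\qquad \Lambda=1+\sin^2\theta\;O(r),\qquad \psi=O(1) \tag{11}
$$

at each centre, with $\psi$ constant on each segment of the axis.

### C. Extension through the horizon

In the static seed, the spheres around a centre shrink to zero area. An ingoing light ray, however, reaches $r=0$ only as $t\to\infty$, and the factor $(Ct)^p$ compensates the shrinking exactly.

To see this, let $r_*$ satisfy $dr_*/dr=(1+P/r)^k$. Integrating the binomial series for $r<P$ gives

$$
r_*=-\frac{L(r)}{r^{1/n}},\qquad L(r)=\sum_{m\ge0}\binom km\frac{P^{k-m}\,r^m}{1/n-m}=nP^k+O(r).
$$

Introduce coordinates $(U,v)$ by

$$
r=U^n,\qquad v=t+r_*,\qquad\text{so that}\qquad Ut=Uv+L. \tag{12}
$$

The variable $U$ is borrowed from the extension of extremal branes by Gibbons, Horowitz and Townsend [18]. Cosmological quotients of such branes were considered in [19].

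Using $r^k=U^{p+2}$ and $dr_*=n(P+r)^k\,dU/U^2$, the fields (8) become

$$
\begin{aligned}
ds^2&=[C(Uv+L)]^p\Big\{\frac{\Lambda^k}{\bar H^k}\left[-U^2dv^2+2n(P+r)^k\,dv\,dU+E\,dU^2\right]\\
&\hspace{8em}+\bar H^k\left(\Lambda^kd\theta^2+\Lambda^{-k}\sin^2\theta\,d\varphi^2\right)\Big\},\\
e^{2\phi/\alpha}&=[C(Uv+L)]^{p+2}\,\frac{\Lambda^k}{\bar H^k},
\end{aligned} \tag{13}
$$

where

$$
E=n^2\,\frac{\bar H^{2k}-(P+r)^{2k}}{U^2}=U^{n-2}\,O(1).
$$

Suppose $p$ is a positive integer, so that $n\ge2$. By (11), all coefficients in (13) are then analytic at $U=0$ for every real $v$, and the metric is nondegenerate there. The metric and $F$ are also analytic at the poles of the spheres, because $\Lambda-1$ and $\partial_r\psi$ contain a factor $\sin^2\theta$. Hence **all fields extend analytically across $U=0$**.

For the single hole, $E$ vanishes identically. For any real $p\ge1$ we may then continue with $r=|U|^n$, which gives $C^2$ fields. The side $U<0$ is the image of the side $U>0$ under $(U,v)\to(-U,-v)$. The field equations therefore hold on both sides, and at $U=0$ by continuity.

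The hypersurface $U=0$ is null, and its cross sections have

$$
\text{Area}=4\pi\,(nC)^p\,P^{p+2}. \tag{14}
$$

### D. Causal structure and trapping

Let $\mathcal E$ be the region $t>0$ with the centres removed. We enlarge it by attaching a neighbourhood of $U=0$ at each centre. Melvin-type spacetimes lack the usual null infinity, so we define the event horizon as the boundary of the set of events that can send signals to arbitrarily large distances in $\mathcal E$.

First, every future-directed causal curve in $\mathcal E$ satisfies

$$
H^k\sqrt{d\rho^2+dz^2}\le dt . \tag{15}
$$

Since $k>1$ and $H\to1$ at infinity, both the centres and infinity are infinitely far away in the metric $H^{2k}(d\rho^2+dz^2)$. During a bounded interval of $t$, a causal curve thus stays in a compact region of space. The surfaces of constant $t$ are therefore Cauchy surfaces, and $\mathcal E$ is globally hyperbolic. In particular, it has no naked singularity. The limit $r\to0$ at fixed $t$ is still singular, but it lies at $v=-\infty$, and by (15) no signal comes from it.

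Second, $\mathcal E$ is conformally static, so each of its points can send a signal to arbitrarily large distances.

Third, on $U=0$ the future-directed null generator $\partial_v$ is metrically dual to a positive multiple of $dU$. Future-directed causal curves can therefore cross only towards $U<0$, and they cannot return.

It follows that **the hypersurfaces $U=0$ form the event horizon, and $\mathcal E$ is the exterior**.

We can also apply the quasi-local criterion used in [13]. For the single hole, the spheres of constant $(U,v)$ have area element

$$
[C(Uv+L)]^p(P+r)^k\sin\theta\,d\theta\,d\varphi .
$$

Their future null normals are

$$
l_+=\partial_v+\frac{U^2}{2n(P+r)^k}\,\partial_U,\qquad l_-=-\partial_U .
$$

At $U=0$ the expansions obey

$$
\theta_+=0,\qquad \theta_-=-\frac{p\,v}{nP^k},\qquad \mathcal L_{l_-}\theta_+=-\frac{p}{nP^k}.
$$

The event horizon is thus a future outer trapping horizon for all $v>0$, while the universe outside expands.

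## IV. Rotating black holes in a time-dependent magnetic field

For $p=1$, the theory (1) with one Maxwell field descends from five dimensions. To include rotation we use five-dimensional minimal supergravity, whose bosonic equations for the metric and a closed two-form $G$ are

$$
\hat R_{\mu\nu}=\tfrac32G_{\mu\lambda}G_\nu{}^\lambda-\tfrac14\hat g_{\mu\nu}G^2,\qquad
\hat\nabla_\mu G^{\mu\nu}=\tfrac14\epsilon^{\nu\alpha\beta\gamma\delta}G_{\alpha\beta}G_{\gamma\delta}. \tag{16}
$$

The Kaluza–Klein ansatz

$$
d\hat s^2=e^{-2\phi/\sqrt3}ds^2+e^{4\phi/\sqrt3}(dy+\mathcal A)^2,\qquad G=\tfrac2{\sqrt3}F+d\zeta\wedge dy \tag{17}
$$

gives the four-dimensional Lagrangian

$$
R-2(\partial\phi)^2-\tfrac32e^{-4\phi/\sqrt3}(\partial\zeta)^2-\tfrac14e^{2\sqrt3\phi}(d\mathcal A)^2-e^{2\phi/\sqrt3}\Big(F-\tfrac{\sqrt3}2\,d\zeta\wedge\mathcal A\Big)^2,
$$

plus a metric-independent term proportional to $\zeta\,F\wedge F$. All kinetic terms have the standard sign, so the dominant energy condition holds.

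### A. The solution

Let $H$, $Z$ and $K$ be harmonic on flat three-space, and let $\omega$ satisfy $\nabla\times\omega=\nabla K$ and $\nabla\cdot\omega=0$. We prove in the Appendix that

$$
\begin{aligned}
d\hat s^2&=\frac{dy}{H}\left[f\,dy-2(d\tau+\omega)\right]+H^2d\vec x^{\,2},\qquad f=2C\tau+Z-\frac{K^2}{H^3},\\
G&=\star_3dH+d\chi\wedge dy,\qquad \chi=\frac{K}{H^2},
\end{aligned} \tag{18}
$$

solves (16). For $C=0$ this is a duality frame of the stationary under-rotating extremal black holes [20]. For $K=0$ it is the lift of [3] found by Klemm and Nozawa [21]; see also [22]. What is new in (18) is that $C$ and $K$ can both be nonzero.

Place finitely many centres at distinct points of the $z$ axis, with polar coordinates $(r_a,\theta_a,\tilde\varphi)$. For arbitrary $P_a>0$ and real $j_a$, choose

$$
\begin{gathered}
H=1+\sum_a\frac{P_a}{r_a},\qquad K=-\sum_a\frac{j_a\cos\theta_a}{r_a^2},\qquad Z=\sum_a\frac{j_a^2}{P_a^3\,r_a},\\
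\omega=\varpi\rho^2d\tilde\varphi,\qquad \varpi=\sum_a\frac{j_a}{r_a^3}.
\end{gathered} \tag{19}
$$

Then $\star_3dH=d\psi\wedge d\tilde\varphi$, with $\psi=\sum_aP_a\cos\theta_a$. The residues of $Z$ are chosen to make the horizons analytic.

We magnetize by the twist $\tilde\varphi=\varphi+By$ [10,23], with $B$ arbitrary. This turns (18) into

$$
\begin{aligned}
d\hat s^2&=\frac{\Delta}{H^4}dy^2-\frac2H\,dy\,(d\tau+W\rho^2d\varphi)+H^2(d\rho^2+dz^2+\rho^2d\varphi^2),\\
G&=d\psi\wedge d\varphi+d(\chi+B\psi)\wedge dy,
\end{aligned} \tag{20}
$$

where

$$
W=\varpi-BH^3,\qquad D=H^3(2C\tau+Z)-K^2-\varpi^2\rho^2,\qquad \Delta=D+W^2\rho^2 .
$$

Comparing with (17), we obtain the four-dimensional solution

$$
\begin{aligned}
ds^2&=-\frac{(d\tau+W\rho^2d\varphi)^2}{\sqrt\Delta}+\sqrt\Delta\,(d\rho^2+dz^2+\rho^2d\varphi^2),\\
e^{4\phi/\sqrt3}&=\frac\Delta{H^4},\qquad \zeta=\frac K{H^2}+B\psi,\\
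\mathcal A&=-\frac{H^3}\Delta\,(d\tau+W\rho^2d\varphi),\qquad A=\frac{\sqrt3}2\,\psi\,d\varphi .
\end{aligned} \tag{21}
$$

We set $\tau=Ct^2/2$, and again let $\mathcal E$ be the region $t>0$ with the centres removed.

### B. Regularity and asymptotic behaviour

Observe that

$$
(K,\varpi\rho)=\sum_a\frac{j_a}{r_a^{2}}\,(-\cos\theta_a,\sin\theta_a).
$$

The triangle inequality and Hölder's inequality give

$$
K^2+\varpi^2\rho^2\le\Big(\sum_a\frac{|j_a|}{r_a^2}\Big)^2\le\Big(\sum_a\frac{|j_a|^{1/2}}{r_a}\Big)^4\le\Big(\sum_a\frac{P_a}{r_a}\Big)^3Z .
$$

Therefore, for all values of the parameters,

$$
\Delta\ge D\ge C^2t^2H^3>0\qquad\text{on }\mathcal E. \tag{22}
$$

The metric, scalars and field strengths are thus analytic on $\mathcal E$. This includes the axis, because $\rho^2d\varphi$ is analytic there and $\psi$ is constant on each axis segment. No struts are needed between the holes.

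The metric can be rewritten as

$$
ds^2=\sqrt\Delta\left(-\frac{d\tau^2}{D}+d\rho^2+dz^2\right)+\frac{\rho^2D}{\sqrt\Delta}\left(d\varphi-\frac WD\,d\tau\right)^2 . \tag{23}
$$

Hence $\tau$ is a time function, and (22) implies the bound (15) with $k=3/2$. As before, $\mathcal E$ is globally hyperbolic.

Along a fixed path to infinity that avoids the centres, $D\le\text{const}\cdot(1+\tau)$. Since $\int^\infty d\tau/\sqrt{1+\tau}$ diverges, (23) shows that every point of $\mathcal E$ can signal to arbitrarily large distances.

If the formulas are continued to the past, $D$ eventually vanishes, and the solution becomes singular or develops closed null curves. By (22) this happens only at $\tau\le0$, before all the Cauchy surfaces, and it takes the place of the big bang.

Far from the centres, $D\to C^2t^2$ and $W\to-B$. With $\bar\varphi=\varphi+(B/C)\ln t$, and up to a gauge transformation, the limiting fields are

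$$
\begin{gathered}
ds^2=Ct\left[\sqrt{\Lambda_0}\,(-dt^2+d\rho^2+dz^2)+\frac{\rho^2d\bar\varphi^2}{\sqrt{\Lambda_0}}\right],\\
\mathcal A=\frac{B\rho^2\,d\bar\varphi}{C^2t^2\Lambda_0},\qquad \Lambda_0=1+\frac{B^2\rho^2}{C^2t^2}.
\end{gathered}
$$

This is the Kaluza–Klein flux tube of [11], which has an induced electric field and an outward Poynting flux. In the region $\rho\le t$ one has $\Lambda_0\le1+B^2/C^2$. For $|B|\ll C$ this whole region stays close to FLRW at all times, whereas the corresponding factor in [13] grows without bound.

For $B=0$ the solution is asymptotically FLRW. The Lense–Thirring term in (21) then gives the total angular momentum $J=\frac12\sum_aj_a$, with Newton's constant set to one.

### C. Event horizons

Fix a centre, write $r=r_a$, $P=P_a$ and $j=j_a$, and put $B_a=j/P^3$. Different values of $B$ in (20) describe the same five-dimensional solution in different coordinates. We may therefore construct the extension with $B$ replaced by $B_a$, that is, with the angle $\varphi'=\tilde\varphi-B_ay$.

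With this choice the leading pole of $W$ cancels, leaving $W=O(r^{-2})$. The terms $j^2/r^4$ in $H^3Z$ and in $K^2+\varpi^2\rho^2$ also cancel, so

$$
\Delta=2C\tau H^3+O(r^{-3}).
$$

Finally, $\chi=-j\cos\theta/P^2+O(r)$, which gives $\chi+B_a\psi=\text{const}+O(r)$.

With $\bar H=rH$ and $d\Omega^2=d\theta^2+\sin^2\theta\,d\varphi'^2$, we find

$$
\begin{aligned}
d\hat s^2&=\frac{2r}{\bar H}\,dy\,(C\tau\,dy-d\tau)+\bar H^2\Big(\frac{dr^2}{r^2}+d\Omega^2\Big)\\
&\quad+O(r)\,dy^2+O(r)\sin^2\theta\,d\varphi'\,dy,\\
G&=d\psi\wedge d\varphi'+d[O(r)]\wedge dy .
\end{aligned} \tag{24}
$$

Now introduce $(U,v,y')$ by

$$
r=U^2,\qquad T\equiv U^2\tau=2CP^3+Uv,\qquad y=y'-\frac{\ln U}{C}.
$$

The one-form $U\,dy=U\,dy'-dU/C$ is analytic at $U=0$. Hence so are $G$ and the second line of the metric. On $U=0$ that line contributes only a multiple of $dU^2$.

For the first line we use

$$
U^2(C\tau\,dy-d\tau)=CT\,dy'-U\,dv+2CP^3\,\frac{dU}U .
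$$

It becomes

$$
\frac2{\bar H}\left[CT\,dy'^2-dy'\,dT+\frac{dU\,dv}{C}\right]+\frac{4(\bar H^3-P^3)}{\bar H\,U^2}\,dU^2+\bar H^2d\Omega^2 . \tag{25}
$$

Since $\bar H^3-P^3=O(r)$ and $r=U^2$, this too is analytic. The full metric is nondegenerate at $U=0$, and this hypersurface is null.

It remains to descend to four dimensions. For the actual value of $B$, the reduction is along

$$
\xi=\partial_{y'}+(B-B_a)\,\partial_{\varphi'} .
$$

Each orbit of $\xi$ meets $y'=0$ exactly once, and on $U=0$

$$
\xi^2=P^2\left[4C^2+(B-B_a)^2\sin^2\theta\right]>0 .
$$

The quotient is therefore a manifold on which the four-dimensional metric, scalars and field strengths are analytic near $U=0$.

The hypersurface $U=0$ remains null in the quotient, and its future generator is again dual to a positive multiple of $dU$. The argument of Section III D now applies. Thus **each centre is a black hole with an analytic event horizon, for all spins, separations and values of $B$**.

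By (17), the horizon area equals the volume per unit $y'$ of a five-dimensional cross section. From (25), the area and the flux of $d\mathcal A$ through the northern hemisphere are

$$
\text{Area}_a=8\pi CP_a^3,\qquad \Phi_a=\frac{2\pi\,(B-B_a)}{4C^2+(B-B_a)^2}.
$$

The area agrees with (14) at $p=1$. The field threads the horizon unless $B=j_a/P_a^3$.

## V. Discussion

We have obtained exact black holes that combine cosmological expansion, a backreacting magnetic field and a regular event horizon. In the stiff universe they may also rotate and be arbitrarily many.

The difference from [13] comes from the seed. The Fisher–Janis–Newman–Winicour singularity used there is timelike, and a conformal factor cannot change that. The extremal dilaton singularity is null and is reached only at infinite conformal time, so the Fonarev factor can turn it into a horizon of finite area. Such a seed becomes admissible because the dilaton coupling in (1) lets the Fonarev map act on charged solutions.

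Several questions remain open. The horizons found here have constant area although their exteriors evolve, so they do not model accretion. We have not studied stability, and the pair (10) probably shares the instability expected of the static dihole [17]. It would be interesting to extend the rotating family to $p>1$. We also do not know a closed-form solution with a regular event horizon in the minimally coupled cosmology of [13].

## Appendix: Five-dimensional field equations

We verify that (18) solves (16). Vector operations refer to flat three-space. Put $\sigma=d\tau+\omega$. Then $\sqrt{-\hat g}=H^2$ and

$$
\hat g^{-1}=-H\left(2\,\partial_\tau\partial_y+f\,\partial_\tau^2\right)+H^{-2}\sum_i(\partial_i-\omega_i\partial_\tau)^2 .
$$

We choose the orientation $\epsilon^{\tau123y}=H^{-2}$.

Consider a two-form

$$
\Theta=\Theta_0\,\sigma\wedge dy+s_i\,dx^i\wedge(\sigma-f\,dy)+e_i\,dx^i\wedge dy+\tfrac12\epsilon_{ijk}m_k\,dx^i\wedge dx^j,
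$$

with $\Theta_0,\mathbf s,\mathbf e,\mathbf m$ depending only on $\vec x$. Raising indices gives

$$
\begin{gathered}
H^2\Theta^{iy}=-Hs_i,\qquad H^2\Theta^{ij}=H^{-2}\epsilon_{ijk}m_k,\\
H^2\Theta^{i\tau}=-He_i-H^{-2}(\omega\times\mathbf m)_i,
\end{gathered}
$$

while $\Theta^{y\tau}$ depends only on $\vec x$. The divergence $I^\nu=\hat\nabla_\mu\Theta^{\mu\nu}$ therefore satisfies

$$
\begin{gathered}
H^2I^y=-\nabla\cdot(H\mathbf s),\qquad H^2\,\mathbf I=-\nabla\times\frac{\mathbf m}{H^2},\\
H^2\sigma_\nu I^\nu=-\nabla\cdot(H\mathbf e)-\frac{\nabla K\cdot\mathbf m}{H^2}.
\end{gathered} \tag{A1}
$$

*Gauge field equation.* The form $G$ is closed because $H$ is harmonic. It has $\Theta_0=0$, $\mathbf s=0$, $\mathbf e=\nabla\chi$ and $\mathbf m=\nabla H$. By (A1), only the $\tau$ component of its equation is nontrivial:

$$
-\nabla\cdot(H\nabla\chi)-\frac{\nabla K\cdot\nabla H}{H^2}=2\,\nabla H\cdot\nabla\chi .
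$$

For $K=H^2\chi$ and harmonic $H$, this is exactly $\nabla^2K=0$.

*Einstein equations with an index along $y$.* The Killing vector $\partial_y$ has the dual one-form $\kappa=(f\,dy-\sigma)/H$, and

$$
\hat R^\nu{}_y=-\tfrac12\hat\nabla_\mu(d\kappa)^{\mu\nu}.
$$

The form $d\kappa$ has

$$
\Theta_0=\frac{2C}H,\qquad \mathbf s=\frac{\nabla H}{H^2},\qquad \mathbf e=\frac{\nabla f-2C\omega}H,\qquad \mathbf m=-\frac{\nabla K}H .
$$

On the matter side we have

$$
G^2=\frac{2|\nabla H|^2}{H^4},\qquad G_{yi}=-\partial_i\chi,\qquad G^{y\nu}=0,\qquad \sigma_\nu G^{\nu i}=\frac{\partial_i\chi}{H}.
$$

By (A1), the $y$, spatial and $\sigma$ components of the equations for $\hat R^\nu{}_y$ are

$$
\begin{gathered}
\nabla^2\ln H=-\frac{|\nabla H|^2}{H^2},\qquad \nabla\times\frac{\nabla K}{H^3}=\frac3{H^2}\,\nabla\chi\times\nabla H,\\
\nabla^2f-2C\,\nabla\cdot\omega=\frac{|\nabla K|^2}{H^3}-3H|\nabla\chi|^2 .
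\end{gathered}
$$

The first holds because $H$ is harmonic, and the second because $\chi=K/H^2$. In the third, $\nabla\cdot\omega=0$ and both sides equal

$$
-\frac{2|\nabla K|^2}{H^3}+\frac{12K\,\nabla K\cdot\nabla H}{H^4}-\frac{12K^2|\nabla H|^2}{H^5}.
$$

*Remaining Einstein equations.* Let $\mathcal R_{\mu\nu}$ be the difference of the two sides of the Einstein equations. We have shown that $\mathcal R_{\mu y}=0$.

In the coordinates $\bar y=y/\varepsilon$ and $\bar\tau=\varepsilon\tau$, the fields keep the form (18), with

$$
(C,K,\omega,Z)\to(\varepsilon C,\ \varepsilon K,\ \varepsilon\omega,\ \varepsilon^2Z).
$$

As $\varepsilon\to0$ they converge locally, with all derivatives, to the extremal magnetic string

$$
d\hat s^2=-\frac{2\,d\bar y\,d\bar\tau}{H}+H^2d\vec x^{\,2},\qquad G=\star_3dH,
$$

which is a known solution for harmonic $H$ [18]. The barred components $\bar{\mathcal R}_{\mu\nu}$, evaluated at $(\varepsilon\tau,\vec x)$, therefore tend to zero. On the other hand,

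$$
\mathcal R_{ij}=\bar{\mathcal R}_{ij},\qquad \mathcal R_{\tau i}=\varepsilon\,\bar{\mathcal R}_{\bar\tau i},\qquad \mathcal R_{\tau\tau}=\varepsilon^2\,\bar{\mathcal R}_{\bar\tau\bar\tau},
$$

and the left-hand sides do not depend on $\varepsilon$. They must vanish, which completes the verification.
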